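\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\outp}{\mathrm{out}}

\begin{document}

\title{Tight Lower Bounds for Exact Hopsets in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tradeoff between the size and the hopbound of exact hopsets in sparse graphs, up to polylogarithmic factors. For every $n\le p\le n^2$, there is a weighted $n$-vertex graph of maximum degree three, either directed acyclic or undirected, on which every exact hopset with $p$ edges has hopbound $\tilde\Omega(n/\sqrt p)$. This matches folklore vertex sampling. In particular, exact hopsets of size $O(m)$ need hopbound $\Omega(\sqrt n)$, which settles the exact case of a question of Bodwin and Hoppenworth. The main tool is a $(\min,+)$ analogue of the fast Fourier transform: a graph of size $N\,\mathrm{polylog}\,N$ whose distances realize all $N^2$ entries of the matrix $(x-y)^2$. The same construction shows that directed $(1+\eps)$-hopsets of size $O(m)$ need hopbound $\Omega((n/\eps)^{1/4})$ for $1/n\le\eps\le1/4$.
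\end{abstract}

\section{Introduction}

A shortest path is easy to find in parallel when it has few edges, since Bellman--Ford needs only one round per edge. This suggests preprocessing a graph so that all of its distances are attained by paths with few edges. The idea goes back to Ullman and Yannakakis \cite{UY91}. It underlies a long line of parallel algorithms for reachability and shortest paths \cite{Fin18,JLS19,CFR20,CF23,RHM23}, whose constructions Haeupler, Jiang and Saranurak \cite{HJS25} recently reduced to the case of shallow graphs.

The objects that these algorithms build are \emph{hopsets} and \emph{shortcuts}. A set $H$ of weighted edges is an \emph{$(\alpha,\beta)$-hopset} of $G$ if adding it decreases no distance, and every distance is attained in $G\cup H$, up to a factor $\alpha$, by a path with at most $\beta$ edges. We call $\beta$ the \emph{hopbound}, and we call $H$ \emph{exact} if $\alpha=1$. A shortcut is the analogous object for reachability. The size of $H$ is paid for in work and its hopbound in depth. For a graph with $n$ vertices and $m$ edges, a work-efficient algorithm can therefore afford about $m$ new edges, and the basic question is which hopbound this budget can buy.

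For exact hopsets, the folklore construction samples $\sqrt p$ vertices and joins all pairs of them. It uses $p$ edges and has hopbound $O(n\log n/\sqrt p)$ \cite{UY91,BH23}. Better constructions exist for shortcuts \cite{KP22} and for approximate hopsets \cite{BW23}, but Bodwin and Hoppenworth \cite{BH23} proved that sampling is near-optimal in the exact case. However, their graphs have at least as many edges as the hopsets that they rule out, so the result does not apply to a budget of $O(m)$. They asked whether this budget allows a smaller exponent than the budget $O(n)$ \cite[Open Question 1]{BH23}.

Lower bounds for the budget $O(m)$ have been much weaker. Hesse \cite{Hes03} proved $\Omega(n^{1/17})$ for shortcuts. After several improvements \cite{HP21,LVWX22,VXX24}, Hoppenworth, Xu and Xu \cite{HXX25} obtained $\Omega(n^{2/9})$ for shortcuts and $\Omega(n^{2/7})$ for exact hopsets. Haeupler, Roeyskoe and Zhang \cite{HRZ26} remark that the graphs of \cite{BH23} appear to yield $\tilde\Omega(n^{1/3})$ for weighted exact hopsets. The loss comes from the \emph{alternation product}, the standard way to make a hard instance sparse, which adds a dimension to the construction.

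We show that this loss is unnecessary. Graphs of degree three are as hard as arbitrary graphs, for every budget.

\begin{theorem}[Simplified version of Theorem~\ref{thm:main} (exact) and Theorem~\ref{thm:apx} (approximate)]
For every $n\le p\le n^2$, there is an $n$-vertex graph of maximum degree three, with polynomially bounded integer lengths, on which every exact hopset of size $p$ has hopbound $\tilde\Omega(n/\sqrt p)$. For $p=O(m)$ the bound is $\Omega(\sqrt n)$. The graph can be chosen to be a DAG or undirected.

Moreover, for $1/n\le\eps\le1/4$, there is a DAG of maximum degree three on which every $(1+\eps,\beta)$-hopset of size $O(m)$ has $\beta=\Omega((n/\eps)^{1/4})$.
\end{theorem}

This answers the question of \cite{BH23} negatively for exact hopsets. It also shows that an algorithm which adds an exact hopset and then runs Bellman--Ford cannot combine near-linear work with depth polynomially below $\sqrt n$, even on graphs of bounded degree and even if the hopset is handed to it for free. The theorem concerns hopsets on the original vertex set. It does not cover hopsets with Steiner vertices, for which a polynomial lower bound was recently proved in \cite{BFH26}.

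\paragraph{Technical Overview.}
We start from a version of the instance of \cite{BH23}. It has $h+1$ layers with $2hN$ positions each. One step moves from position $x$ to position $x+a$ of the next layer, where $0\le a\le N$, at a cost that is quadratic in $a$. Shortest paths are then digital straight lines. If the linear terms of the costs are staggered across the layers, these lines overlap so little that $\Omega(h^2N^2)$ hopset edges are needed to halve their number of hops. The graph has only $O(h^2N)$ vertices, but it has $\Theta(h^2N^2)$ edges.

Our plan is to keep the distances between the layers and to realize them with far fewer edges. Each step splits into blocks with $O(N)$ inputs and outputs. Up to scaling, and up to terms that depend on a single endpoint, the cost of a block is the matrix $(x-y)^2$, or equivalently $-2xy$. So it suffices to realize $-2xy$ by a graph of size $N\,\mathrm{polylog}\,N$. The instance then has $\tilde O(h^2N)$ edges and still needs $\Omega(h^2N^2)$ hopset edges, which is the claimed tradeoff.

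To build this graph, write $x=Kq+b$ and $y=Kq'+b'$ with $K\approx\sqrt N$, as in the Cooley--Tukey algorithm \cite{CT65}. A vertex can remember only two of the four digits, yet the product $xy$ involves all four pairs $qq'$, $qb'$, $bq'$ and $bb'$. We let the path \emph{guess} the sum $z=q+q'$, and pass through the states
\[
(q,b)\ \longrightarrow\ (z,b)\ \longrightarrow\ (z,b')\ \longrightarrow\ (q',b').
\]
No vertex can check the guess, but a quadratic penalty can enforce it. Indeed,
\[
-2xy+(x+y-Kz)^2-(b+b')^2
\]
equals $-2xy$ when the guess is right, and it is larger for every other $z$ in the right residue class modulo $4$. When we expand it, the term $xy$ cancels. What remains is a sum of terms that depend on a single state, together with positive multiples of $-2qz$, $-2bb'$ and $-2zq'$. Each of the three arrows is thus a collection of smaller copies of the same problem. The recursion has $O(\log\log N)$ levels and loses a constant factor on each.

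The layered instance and the counting argument for overlapping paths follow \cite{BH23}, and the staggering by bit reversal follows \cite{VXX24}. The new ingredient is the sparse graph for $-2xy$. Recovering a forgotten choice through convexity is inspired by Carstensen's lower bound for parametric shortest paths \cite{Car83}. Kosowski, Uzna\'nski and Viennot \cite{KUV19} used squared lengths to force midpoints in their lower bound for hub labelings of sparse graphs. Graphs of near-linear size were known for unit-Monge matrices \cite{CGMW18}. Such a matrix has only $O(N)$ nonzero mixed differences, whereas all mixed differences of $-2xy$ are nonzero.

\section{Preliminaries}

\paragraph{Asymptotic notations.} Logarithms are in base $2$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except that a statement about a budget of $O(m)$ or $O(n)$ may depend on the constant in that budget. A tilde hides a $\mathrm{polylog}(n)$ factor. We write $[k]=\{0,\dots,k-1\}$.

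\paragraph{Graphs and edge lengths.} The \emph{degree} of a vertex in a digraph counts both incoming and outgoing edges. A digraph is \emph{layered} with \emph{depth} $L$ if its vertices have levels in $\{0,\dots,L\}$ and every edge goes up by exactly one level. Our intermediate graphs are layered and may have negative lengths. Adding the same number to all lengths of a layered graph does not change its shortest paths. The final graphs have positive integer lengths.

\paragraph{Hopset.} Let $\dist^{(\beta)}_G(u,v)$ be the minimum length of a path from $u$ to $v$ with at most $\beta$ edges. A set $H$ of weighted edges on $V(G)$ is an \emph{$(\alpha,\beta)$-hopset} if, for all $u,v$,
\[
\dist_G(u,v)\le\dist_{G\cup H}(u,v)
\qquad\text{and}\qquad
\dist^{(\beta)}_{G\cup H}(u,v)\le\alpha\cdot\dist_G(u,v).
\]
Its \emph{size} is $|H|$. The edges of $H$ are directed if and only if those of $G$ are.

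\paragraph{Hard routes.} We mark some pairwise non-adjacent vertices of a graph as \emph{checkpoints}. A \emph{block} of a sequence $(v_0,\dots,v_h)$ is a set of the form $\{v_i,v_{i+1},\dots,v_j\}$.

\begin{definition}
Let $G$ have positive lengths. A random sequence $R=(v_0,\dots,v_h)$ of distinct checkpoints is an \emph{$(h,P,\eps)$-hard route} if the following hold.
\begin{enumerate}
\item[(H1)] In every outcome, $v_0$ reaches $v_h$, and the sequence of checkpoints on every $v_0$--$v_h$ walk of length at most $(1+\eps)\dist_G(v_0,v_h)$ is exactly $R$.
\item[(H2)] Every set of $k\ge2$ checkpoints is a block of $R$ with probability at most $h/(2Pk)$.
\end{enumerate}
\end{definition}

\begin{lemma}[Proved in Appendix~\ref{sec:count}]\label{lem:count}
If $G$ has an $(h,P,\eps)$-hard route, then every $(1+\eps,\beta)$-hopset of $G$ of size at most $P$ has $\beta>h/2$.
\end{lemma}

\section{Lower Bound for Sparse Graphs}

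\begin{theorem}\label{thm:main}
For all $p\ge n\ge2$, there is an $n$-vertex DAG of maximum degree three, with positive integer lengths bounded by $O(n^2)$, on which every exact hopset of size at most $p$ has hopbound
\[
\Omega\!\left(\frac{n}{\sqrt p\,\log^6(2p/n)}\right).
\]
The same holds for the underlying undirected graph.
\end{theorem}

These graphs have $m\le3n/2$ edges, so the theorem gives $\Omega(\sqrt n)$ for hopsets of size $O(m)$. Together with folklore sampling, it determines the tradeoff at every density.

\begin{corollary}
Let $n\le m\le n^2/16$ and $n\le p\le n^2$. Over weighted graphs with $n$ vertices and $m$ edges, directed or undirected, the worst-case optimal hopbound of exact hopsets of size $p$ is $\tilde\Theta(n/\sqrt p)$.
\end{corollary}

\begin{proof}
Sampling gives the upper bound. For the lower bound, place the graph of Theorem~\ref{thm:main} on $\lfloor n/2\rfloor$ vertices and put the remaining edges on the other vertices. No hopset edge can join the two parts.
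\end{proof}

\subsection{Realizing Products by Sparse Graphs}

\begin{lemma}\label{lem:fft}
For every power of two $N\ge2$, there is a layered graph $F_N$ with inputs $\inp(x)$ on the first level and outputs $\outp(y)$ on the last level, for $x,y\in[N]$, such that
\[
\dist_{F_N}(\inp(x),\outp(y))=-2xy\qquad\text{for all }x,y\in[N].
\]
It has $O(N\log^6N)$ vertices, depth $O(\log^2N)$, and integer lengths of absolute value $O(N^2\log^4N)$. Its maximum degree is three, and its inputs and outputs have degree at most two.
\end{lemma}

\paragraph{Construction.}
For $N\le8$, create a vertex $(x,y)$ for each $x,y\in[N]$. Connect $\inp(x)$ to the vertices $(x,\cdot)$ by a complete binary out-tree. Connect the vertices $(\cdot,y)$ to $\outp(y)$ by a complete binary in-tree. The edge entering $(x,y)$ has length $-2xy$, and all other edges have length $0$.

For $N\ge16$, let $K=2^{\lceil(\log N)/2\rceil}$. Then $N\le K^2\le2N$ and $2K<N$. Every $x\in[N]$ is uniquely $Kq+b$ with $q\in[N/K]\subseteq[K]$ and $b\in[K]$. We use $16K$ disjoint copies of $F_{2K}$:
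\begin{itemize}
\item a \emph{left} copy $A_{b,i}$ for each $b\in[K]$ and $i\in[4]$, with all lengths multiplied by $K^2$;
\item a \emph{middle} copy $M_{z,i}$ for each $z\in[2K]$ and $i\in[4]$, with its original lengths;
\item a \emph{right} copy $B_{b',j}$ for each $b'\in[K]$ and $j\in[4]$, with all lengths multiplied by $K^2$.
\end{itemize}
We add the new inputs and outputs, and the following edges.
\begin{enumerate}
\item For $x=Kq+b\in[N]$, an edge of length $x^2-b^2$ from $\inp(x)$ to input $q$ of $A_{b,\,q\bmod4}$.
\item For all $b,i,z$, an edge of length $K^2z^2-2Kzb$ from output $z$ of $A_{b,i}$ to input $b$ of $M_{z,i}$.
\item For all $z,i,b'$, an edge of length $-2Kzb'$ from output $b'$ of $M_{z,i}$ to input $z$ of $B_{b',\,(z-i)\bmod4}$.
\item For $y=Kq'+b'\in[N]$, an edge of length $y^2-b'^2$ from output $q'$ of $B_{b',\,q'\bmod4}$ to $\outp(y)$.
\end{enumerate}
Inputs and outputs of the copies that are not mentioned here get no new edge.

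\paragraph{Correctness (distances).}
We use induction on $N$. The case $N\le8$ is immediate. Let $N\ge16$, and fix $x=Kq+b$ and $y=Kq'+b'$. A path from $\inp(x)$ to $\outp(y)$ enters $A_{b,i}$ with $i=q\bmod4$ and leaves it at some output $z\in[2K]$. It then crosses $M_{z,i}$ from input $b$ to output $b'$, and $B_{b',j}$ from input $z$ to output $q'$. The third type of edge forces $j\equiv z-i$, and the fourth forces $j\equiv q'$, both modulo $4$. Hence such a path exists exactly for those $z\in[2K]$ with
\[
z\equiv q+q'\pmod 4.
\]
By induction, the shortest path with a given $z$ has length
\begin{align*}
&(x^2-b^2)-2K^2qz+(K^2z^2-2Kzb)-2bb'-2Kzb'-2K^2zq'+(y^2-b'^2)\\
&\qquad=x^2+y^2-2Kz(x+y)+K^2z^2-(b+b')^2\\
&\qquad=-2xy+(x+y-Kz)^2-(b+b')^2.
\end{align*}
Now $x+y-Kz=K(q+q'-z)+(b+b')$, where $q+q'-z$ is a multiple of $4$ and $0\le b+b'<2K$. If $z\ne q+q'$, then
\[
|x+y-Kz|\ge4K-(b+b')>b+b',
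\]
so the length exceeds $-2xy$. The choice $z=q+q'$ lies in $[2K]$ and gives exactly $-2xy$.

\paragraph{Correctness (degrees).}
In the base case, the roots and leaves of the trees have degree two, and the other vertices have degree three. In the recursive case, the new inputs and outputs have degree one, and every input or output of a copy receives at most one new edge. In particular, input $z$ of $B_{b',j}$ receives an edge only from $M_{z,(z-j)\bmod4}$. So the degree bounds are preserved. The graph is layered because all copies have the same depth.

\paragraph{Complexity.}
Let $F_N$ have $N\cdot\nu(N)$ vertices, depth $\delta(N)$, and maximum absolute length $N^2\cdot\omega(N)$. The new edges have absolute length at most $4K^4\le16N^2$. Using $K^2\le2N$, we get
\[
\nu(N)\le2+64\,\nu(2K),\qquad
\delta(N)=4+3\,\delta(2K),\qquad
\omega(N)\le16\max\{1,\omega(2K)\}.
\]
Since $\log(2K)-3\le(\log N-3)/2$, the recursion reaches a base case within $\log\log N+1$ levels. Therefore $\nu(N)=O(\log^6N)$, $\delta(N)=O(\log^2N)$ and $\omega(N)=O(\log^4N)$. This proves Lemma~\ref{lem:fft}.

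\subsection{Building Hard Routes from Products}

\begin{lemma}\label{lem:graph}
There is a constant $C\ge1$ with the following property. Let $h$ and $N$ be powers of two, and let $s=\log^6(2N)$. There is a layered graph $G_{h,N}$ of maximum degree three with at most $Ch^2Ns$ vertices. It has depth $L$ and integer lengths of absolute value at most $W$, where $W\ge1$ and $3(L+1)W\le Ch^2N^2s$. It comes with a set of checkpoints and a random sequence of checkpoints $R=(v_0,\dots,v_h)$, with $v_0$ on level $0$ and $v_h$ on level $L$, such that
\begin{enumerate}
\item[(a)] $v_0$ reaches $v_h$, and the sequence of checkpoints on every shortest $v_0$--$v_h$ path is $R$;
\item[(b)] every set of $k\ge2$ checkpoints is a block of $R$ with probability at most $4/(khN^2)$.
\end{enumerate}
\end{lemma}

\paragraph{Construction.}
The checkpoints are the pairs $(i,x)$ with $0\le i\le h$ and $x\in[2hN]$. For $1\le i\le h$, let $\pi_i\in[h]$ be obtained by reversing the $\log h$ binary digits of $i-1$. Define the cost of \emph{step} $i$ as
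\[
c_i(a)=ha^2+(h-2\pi_i)\,a\qquad(a\in\mathbb Z).
\]
Step $i$ connects the checkpoints $(i-1,\cdot)$ to the checkpoints $(i,\cdot)$ as follows. Each checkpoint $(i-1,x)$ has an edge of length $0$ to a new vertex $(i-1,x)^+$. For each $j\in[2h]$, we take a copy of $F_{2N}$ with all lengths multiplied by $h$. For each $\xi\in[2N]$ with $jN+\xi<2hN$, we attach this copy by
\begin{itemize}
\item an edge of length $h\xi^2-(h-2\pi_i)\xi$ from $(i-1,jN+\xi)^+$ to its input $\xi$, and
\item an edge of length $h\xi^2+(h-2\pi_i)\xi$ from its output $\xi$ to $(i,jN+\xi)$.
\end{itemize}
By Lemma~\ref{lem:fft}, the shortest path through this copy from $(i-1,jN+\xi)$ to $(i,jN+\xi')$ has length
\[
h(\xi^2-2\xi\xi'+\xi'^2)+(h-2\pi_i)(\xi'-\xi)=c_i(\xi'-\xi).
\]
If $0\le x'-x\le N$, then both $x$ and $x'$ are attached to the copy $j=\lfloor x/N\rfloor$. Thus, for all $x,x'\in[2hN]$,
\begin{equation}\label{eq:step}
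\dist\big((i-1,x),(i,x')\big)\ge c_i(x'-x),\quad\text{with equality if }0\le x'-x\le N.
\end{equation}

To sample $R$, choose a \emph{start} $x_0\in[hN]$ and a \emph{slope} $t\in[hN]$ uniformly and independently. For $1\le i\le h$, set
\[
a_i=\left\lfloor\frac{t+\pi_i}{h}\right\rfloor,\qquad x_i=x_{i-1}+a_i,
\]
and let $v_i=(i,x_i)$ for $0\le i\le h$. Since $0\le a_i\le N$, every $x_i$ lies in $[2hN]$.

\paragraph{Correctness (shortest paths).}
Let $f_i(a)=c_i(a)-(2t+1)a$. Then
\[
f_i(a)-f_i(a-1)=2(ha-t-\pi_i)-1,
\]
which is negative for $a\le a_i$ and positive for $a>a_i$. So $a_i$ is the unique minimizer of $f_i$ over the integers.

By \eqref{eq:step}, there is a path through $R$ of length $\sum_ic_i(a_i)$. Any path from $v_0$ to $v_h$ contains exactly one checkpoint $(i,x'_i)$ for each $i$. Put $a'_i=x'_i-x'_{i-1}$, so that $\sum_ia'_i=\sum_ia_i$. By \eqref{eq:step}, the length of this path is at least
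\[
\sum_ic_i(a'_i)=\sum_ic_i(a_i)+\sum_i\big(f_i(a'_i)-f_i(a_i)\big).
\]
The last sum is positive unless $a'_i=a_i$ for all $i$. This proves (a).

\paragraph{Correctness (overlap).}
Fix a set $S$ of $k\ge2$ checkpoints. We may assume that their first coordinates are $k$ consecutive integers, since otherwise $S$ is never a block. Then $S$ spans $k-1$ consecutive steps. Let $r\ge0$ be maximal with $2^{r+1}\le k$, so that $2^r>k/4$. Any $2^{r+1}-1$ consecutive steps contain an interval of the form $I=\{\ell2^r+1,\dots,(\ell+1)2^r\}$. Fix such an interval among the steps spanned by $S$.

As $i$ ranges over $I$, the lowest $r$ digits of $i-1$ take all possible values, and the other digits stay fixed. Hence $\{\pi_i:i\in I\}=\{\pi^*+uh/2^r:u\in[2^r]\}$ for some integer $\pi^*$. Hermite's identity $\sum_{u\in[M]}\lfloor\gamma+u/M\rfloor=\lfloor M\gamma\rfloor$ gives
\[
\sum_{i\in I}a_i=\left\lfloor\frac{2^r(t+\pi^*)}{h}\right\rfloor.
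\]
If $S$ is a block of $R$, then $S$ determines the left side, which leaves at most $h/2^r$ values of $t$. For each of them, any one checkpoint of $S$ determines $x_0$. So the probability that $S$ is a block is at most
\[
\frac{h/2^r}{(hN)^2}\le\frac4{khN^2}.
\]
This proves (b).

\paragraph{Complexity.}
Every position is attached to at most two copies in each step. So a checkpoint has at most two incoming edges and at most one outgoing edge, and a vertex $(i,x)^+$ has one incoming edge and at most two outgoing edges. Each input or output of a copy gets at most one new edge. Hence the maximum degree is three. The graph is layered, and no two checkpoints are adjacent.

There are $2h^2$ copies of $F_{2N}$ and $O(h^2N)$ other vertices, for a total of $O(h^2Ns)$. The depth is $L=O(h\log^2(2N))$, and we can take $W=O(hN^2\log^4(2N))$. Thus $LW=O(h^2N^2s)$, which completes the proof of Lemma~\ref{lem:graph}.

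\paragraph{Positive and undirected lengths.}
Add $D=(L+2)W$ to every length of $G_{h,N}$. The lengths are now positive and at most $(L+3)W\le Ch^2N^2s$, and the directed shortest paths are unchanged.

Now ignore the directions. A walk from level $0$ to level $L$ that only goes up has length at most $L(D+W)$. Any other such walk has at least $L+2$ edges, so its length is at least
\[
(L+2)(D-W)=L(D+W)+2W.
\]
Hence the shortest $v_0$--$v_h$ walks are the same in the directed and in the undirected graph. By (a) and (b), $R$ is an $(h,\,h^2N^2/8,\,0)$-hard route in both.

\paragraph{Choice of parameters.}
We now prove Theorem~\ref{thm:main}. Let $\lambda=p/n\ge1$. Let $N$ be the smallest power of two with $N\ge128C\lambda\log^6(2N)$, and let $s=\log^6(2N)$. Then
\begin{equation}\label{eq:N}
128C\lambda s\le N=O(\lambda s),\qquad s=O(\log^6(2\lambda)).
\end{equation}
If $CNs>n$, then \eqref{eq:N} gives $n/(\sqrt p\log^6(2\lambda))=O(1)$, and any graph with a single edge proves the theorem.

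Otherwise, let $h$ be the largest power of two with $Ch^2Ns\le n$. Take $G_{h,N}$ with the positive lengths above, and pad it with isolated vertices to $n$ vertices. Its lengths are at most $Ch^2N^2s\le nN\le n^2$. By the maximality of $h$, we have $n<4Ch^2Ns$, and so
\[
p=\lambda n<4C\lambda h^2Ns\le h^2N^2/8.
\]
By Lemma~\ref{lem:count}, every exact hopset of size at most $p$ has hopbound greater than
\[
\frac h2>\frac14\sqrt{\frac n{CNs}}=\Omega\!\left(\frac{\sqrt{n/\lambda}}{s}\right)=\Omega\!\left(\frac n{\sqrt p\,\log^6(2p/n)}\right).
\]
This finishes the proof.

\appendix

\section{Hard Routes Rule Out Small Hopsets}\label{sec:count}

We prove Lemma~\ref{lem:count}. This is the potential argument of \cite{BH23}, adapted so that it counts only checkpoints. In particular, it allows hopset edges that start or end inside a copy of $F_{2N}$, and it does not need the shortest paths inside these copies to be unique.

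Let $H$ be a $(1+\eps,\beta)$-hopset with $|H|\le P$. For each $e\in H$, fix a shortest path of $G$ between the endpoints of $e$. This path is no longer than $e$, because $H$ decreases no distance. Let $S_e$ be the set of checkpoints on it, including its endpoints. For an edge $e$ of $G$, let $S_e$ be the set of checkpoints among the endpoints of $e$. In this case $|S_e|\le1$, since checkpoints are non-adjacent. All these sets are fixed before $R$ is sampled.

For each outcome of $R$, choose a simple path $\gamma$ from $v_0$ to $v_h$ in $G\cup H$ with at most $\beta$ edges and length at most $(1+\eps)\dist_G(v_0,v_h)$. Replacing its hopset edges by their fixed paths gives a walk in $G$ that is no longer than $\gamma$. By (H1), the sequence of checkpoints on this walk is $R$. Hence the sets $S_e$ for $e\in\gamma$ cover $R$, and each nonempty one is a block of $R$. The edges with $|S_e|\le1$ cover at most $\beta$ checkpoints in total. Therefore
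\[
h+1\le\beta+\sum_{e\in H:\ |S_e|\ge2}|S_e|\cdot\mathbf 1[S_e\text{ is a block of }R].
\]
By (H2), each term of the sum has expectation at most $h/(2P)$. Taking expectations gives $h+1\le\beta+h/2$, as required.

\section{Extension to Approximate Hopsets}\label{sec:apx}

In a directed graph, the lower bound survives a relative error of $1/p$, and it degrades polynomially as the error grows.

\begin{theorem}\label{thm:apx}
For all $p\ge n\ge2$ and $1/p\le\eps\le1/4$, there is an $n$-vertex DAG of maximum degree three, with positive integer lengths bounded by $O(n^2)$, on which every $(1+\eps,\beta)$-hopset of size at most $p$ has
\[
\beta=\Omega\!\left(\frac{n}{(\eps p^3)^{1/4}\,\log^8(2p/n)}\right).
\]
\end{theorem}

For $p=O(n)$ this is $\Omega((n/\eps)^{1/4})$. Lower bounds for shortcuts effectively record the whole length of a path in a coordinate of the vertex \cite{BH23,VXX24}. We record only the part of the length that a $(1+\eps)$-approximation is too coarse to see.

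\paragraph{Construction.}
Let $G$ be $G_{h,N}$ with $W+1$ added to every length. Its lengths are positive, and every path has length at most $L(2W+1)\le T$, where $T=Ch^2N^2s$. Let $Q=\lceil4\eps T\rceil$.

The graph $G'$ has vertex set $V(G)\times[Q]$. For every edge $(u,v)$ of $G$ with length $w$, and every $r\in[Q]$, it has an edge
\[
(u,r)\to\big(v,(r+w)\bmod Q\big)\qquad\text{of length}\qquad1+L\left\lfloor\frac{r+w}Q\right\rfloor.
\]
Each edge of $G$ becomes a perfect matching, so $G'$ is a DAG of maximum degree three. Its lengths are at most $1+T$. Its checkpoints are the copies of the checkpoints of $G$.

Choose $r_0\in[Q]$ uniformly and independently of $R$. Let $r_i=(r_0+\dist_G(v_0,v_i))\bmod Q$, and let $R'=((v_0,r_0),\dots,(v_h,r_h))$.

\paragraph{Correctness (approximate paths).}
Let $d=\dist_G(v_0,v_h)$. The paths from $(v_0,r_0)$ to $(v_h,r_h)$ correspond exactly to the $v_0$--$v_h$ paths of $G$ whose length $\ell$ is congruent to $d$ modulo $Q$. Such a path has $L$ edges, and its length in $G'$ is
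\[
L\left(1+\left\lfloor\frac{r_0+\ell}Q\right\rfloor\right).
\]
So the distance in $G'$ is $L(1+\kappa)$, where $\kappa=\lfloor(r_0+d)/Q\rfloor$. Since $\eps\le1/4$,
\[
1+\kappa<2+\frac TQ\le2+\frac1{4\eps}<\frac1\eps.
\]
If $\ell\ne d$, then $\ell\ge d+Q$, and the length in $G'$ is at least $L(2+\kappa)>(1+\eps)L(1+\kappa)$. Hence every $(1+\eps)$-approximate path has $\ell=d$. By Lemma~\ref{lem:graph}(a), its projection to $G$ has the checkpoints $R$. Its prefixes are shortest paths of $G$, so its checkpoints in $G'$ are $R'$. This proves (H1).

\paragraph{Correctness (overlap).}
Suppose that a set of $k\ge2$ checkpoints of $G'$ is a block of $R'$. Then its projection is a block of $R$ of size $k$. Conditioned on $R$, each $r_i$ is uniform in $[Q]$. By Lemma~\ref{lem:graph}(b), the probability of this event is at most $4/(khN^2Q)$. So $R'$ is an $(h,\,Qh^2N^2/8,\,\eps)$-hard route.

\paragraph{Choice of parameters.}
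Choose $\lambda$, $N$ and $s$ as in \eqref{eq:N}, and regard $T$ and $Q$ as functions of $h$. The graph $G'$ has at most $Z(h)=Ch^2Ns\cdot Q$ vertices, and $Z(2h)\le16Z(h)$. Let $h$ be the largest power of two with $Z(h)\le n$, or let $h=1$ if there is none. In both cases $n<16Z(h)$. Since $Q\le1+4\eps Ch^2N^2s$, it follows that
\[
n<32Ch^2Ns\qquad\text{or}\qquad n<128C^2\eps h^4N^3s^2.
\]
Using \eqref{eq:N} and $\eps p\ge1$, we get
\[
h=\Omega\!\left(\min\left\{\frac{n}{\sqrt p\;s},\ \frac{n}{(\eps p^3)^{1/4}s^{5/4}}\right\}\right)
=\Omega\!\left(\frac n{(\eps p^3)^{1/4}\log^8(2p/n)}\right).
\]
If $Z(1)>n$, then $h=1$, so the claimed bound is $O(1)$ and a single edge proves it. Otherwise, pad $G'$ with isolated vertices to $n$ vertices. Its lengths are at most $1+T\le1+n^2$, and
\[
p=\lambda n<16\lambda Z(h)\le Qh^2N^2/8.
\]
Lemma~\ref{lem:count} now gives $\beta>h/2$, which proves Theorem~\ref{thm:apx}.

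\end{document}
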